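\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\title{On the logarithmic growth of increasing self-similar Markov processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caballero and Rivero \cite{CR} showed that, for an increasing $1/\alpha$-self-similar Markov process $X,$ the ratio $\log(X(t)/t^{1/\alpha})/\log(t)$ has a limit in law exactly when the Laplace exponent of the underlying subordinator varies regularly at $0.$ Here we obtain both implications, and the limit law, from one elementary estimate of a Laplace transform. The argument needs neither the Dynkin--Lamperti theorem nor time reversal. It also corrects the formula for the limiting density given in their preprint.
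\end{abstract}

\section{Introduction}

Let $X=\{X(t),t\geq0\}$ be a strong Markov process on $]0,\infty[$ with non-decreasing c\`adl\`ag paths, and write $\p_x$ for its law when it starts at $x.$ Given $\alpha>0,$ one calls $X$ an increasing $1/\alpha$-self-similar Markov process if, for all $c,x>0,$ the law of $\{cX(c^{-\alpha}t),t\geq0\}$ under $\p_x$ is $\p_{cx}.$

Lamperti \cite{lamperti72} described all such processes. There is a subordinator $\xi,$ started at $0$ and with law $\pr,$ such that $\p_x$ is the law of
\begin{equation}\label{eq:lamperti}
x\exp\{\xi_{\tau(tx^{-\alpha})}\},\quad t\geq0,\qquad\text{where $\tau$ is the inverse of}\quad C_s=\int_0^se^{\alpha\xi_u}\,\dd u.
\end{equation}
As in \cite{CR}, $\xi$ is not killed, and we leave aside the case $\xi\equiv0,$ in which $X$ is constant. The Laplace exponent $\phi,$ defined by
$$\er(e^{-\lambda\xi_s})=e^{-s\phi(\lambda)},\qquad \lambda,s\geq0,$$
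is then continuous, concave and strictly increasing, with $\phi(0)=0.$ It is regularly varying at $0$ with index $\beta$ if $\phi(c\lambda)/\phi(\lambda)\to c^\beta$ as $\lambda\to0+,$ for every $c>0.$

For non-arithmetic $\xi,$ Bertoin and Caballero \cite{BC} proved that $t^{-1/\alpha}X(t)$ has a non-degenerate limit in law when $\er(\xi_1)<\infty,$ and that it tends to infinity in probability otherwise. Caballero and Rivero measured this divergence on a logarithmic scale. The following is their main result, Theorem~1 in \cite{CR}, with the density corrected as explained in Remark~\ref{rem:density}. Convergence in law is understood in $[-\infty,\infty],$ as the case $\beta=0$ requires.

\begin{teo}\label{th:1}
Let $X$ be an increasing $1/\alpha$-self-similar Markov process, let $\phi$ be the Laplace exponent of its subordinator, and put
$$V_t=\frac{\log\left(X(t)/t^{1/\alpha}\right)}{\log(t)},\qquad t>1.$$
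Each of the conditions below implies the other two.
\begin{itemize}
\item[(i)] $\phi$ is regularly varying at $0,$ with some index $\beta\in[0,1].$
\item[(ii)] $V_t$ has a limit in law under $\p_1,$ as $t\to\infty.$
\item[(iii)] $V_t$ has a limit in law under $\p_x,$ as $t\to\infty,$ for every $x>0.$
\end{itemize}
When they hold, the law of the limit $V$ does not depend on $x.$ It is the Dirac mass at $0$ if $\beta=1,$ the Dirac mass at $\infty$ if $\beta=0,$ and for $\beta\in]0,1[$ it is
\begin{equation}\label{eq:density}
\frac{\alpha^{1-\beta}\sin(\beta\pi)}{\pi}\,v^{-\beta}(1+\alpha v)^{-1}\,\dd v,\qquad v>0.
\end{equation}
\end{teo}

\begin{remark}\label{rem:density}
In place of (\ref{eq:density}), the statement in \cite{CR} has
$$\frac{\alpha^{1-\beta}2^\beta\sin(\beta\pi)}{\pi}\,v^{-\beta}(2+\alpha v)^{-2}\,\dd v.$$
This is not a probability law: the substitution $v=2w/\alpha$ shows that its mass is $\beta/2.$ Replacing the exponent $-2$ by $-1$ gives the law reached in the proof in \cite{CR}, but that is the law of $2V.$ We locate the extra factor $2$ in Section~\ref{sec:final}. The equivalence and the cases $\beta=0,1$ are unaffected. Formulas and statement numbers quoted from \cite{CR} are those of the preprint of November 2007; we have not compared them with the journal version.
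\end{remark}

The only earlier proof known to us is that of \cite{CR}, which adapts the method of \cite{BC}. It represents the first passage times of $X,$ by time reversal, through an exponential functional and the age process of $\xi.$ It then shows that the functional is asymptotically independent of the rescaled age and overshoot, and applies both the Dynkin--Lamperti theorem and its converse.

The proof below needs none of these steps. It rests on the observation that, for $\alpha=1,$ the Laplace transform of $\log(X(t))$ is the tail of an explicit probability measure, whose own Laplace transform is easy to estimate. Apart from (\ref{eq:lamperti}), we use only the strong Markov property of $\xi,$ Jensen's inequality and the continuity theorem for Laplace transforms.

Two ingredients are borrowed. Taking a double Laplace transform is the classical way to prove the theorem of Dynkin \cite{dynkin} and Lamperti \cite{lamperti58}; see \cite[Section III.3]{bertoin} and \cite[Section 5.5]{kyprianou}. Bounds like those in (\ref{eq:sandwich}) below serve other purposes in \cite{CR}: the upper one in the proof of Lemma~5, and the lower one, after time reversal, in the proof of Proposition~2. What we add is that these bounds are precise enough for the classical computation to be made directly on $X.$

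Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:final} we compare $X$ with the first passages of its subordinator, which gives a second check of (\ref{eq:density}).

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof}

We may assume that $\alpha=1.$ Indeed, passing from $X$ to $X^\alpha$ replaces $\alpha,$ $\xi,$ $\phi$ and $V_t$ by $1,$ $\alpha\xi,$ $\phi(\alpha\,\cdot)$ and $\alpha V_t.$ We measure time on a logarithmic scale by setting
$$\sigma(z)=\tau(e^z-1),\qquad Y(z)=\xi_{\sigma(z)},\qquad z\geq0.$$
Thus $\sigma$ is the inverse of the continuous, strictly increasing, adapted process $s\mapsto\log(1+C_s).$ In particular, each $\sigma(z)$ is a finite stopping time.

We use the continuity theorem in the following form, with $e^{-\infty}=0$: probability measures on $[0,\infty]$ converge weakly to a probability measure $\mu$ on $[0,\infty]$ if and only if their Laplace transforms converge to that of $\mu$ at each point of $]0,\infty[.$ (The map $w\mapsto e^{-w}$ reduces this to Weierstrass' approximation theorem on $[0,1].$)

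The next lemma makes no assumption of regular variation.

\begin{lemma}\label{lemma:key}
There are probability measures $\nu_\lambda,$ $\lambda>0,$ on $[0,\infty[$ such that
\begin{equation}\label{eq:tail}
\er\left(e^{-yY(z)/z}\right)=\nu_{y/z}]y,\infty[,\qquad y,z>0,
\end{equation}
and, for every $q>0,$
\begin{equation}\label{eq:transform}
\widehat\nu_\lambda(q):=\int_{[0,\infty[}e^{-qy}\,\nu_\lambda(\dd y)\sim\frac{\phi(\lambda)}{\phi((1+q)\lambda)},\qquad\lambda\to0+.
\end{equation}
\end{lemma}

\begin{proof}
Since $\er\int_0^\infty e^{-\lambda\xi_s}\dd s=1/\phi(\lambda),$ we define a probability measure by
$$\nu_\lambda(A)=\phi(\lambda)\,\er\int_0^\infty e^{-\lambda\xi_s}\,1_{\{\lambda\log(1+C_s)\in A\}}\,\dd s.$$
The strong Markov property at $\sigma(z)$ gives
$$\nu_\lambda]\lambda z,\infty[\;=\phi(\lambda)\,\er\int_{\sigma(z)}^\infty e^{-\lambda\xi_s}\,\dd s=\er\left(e^{-\lambda Y(z)}\right),$$
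which is (\ref{eq:tail}) when $\lambda=y/z.$

Next, by the definition of $\nu_\lambda,$
$$\widehat\nu_\lambda(q)=\phi(\lambda)\int_0^\infty\er\left(e^{-\lambda\xi_s}(1+C_s)^{-q\lambda}\right)\dd s.$$
As $\xi$ is non-decreasing and $\xi_0=0,$ we have $C_s\leq se^{\xi_s}$ for all $s,$ and $C_s\geq e^{\xi_{s-1}}$ for $s\geq1.$ Hence
\begin{equation}\label{eq:sandwich}
e^{\xi_{(s-1)^+}}\leq1+C_s\leq(1+s)e^{\xi_s},\qquad s\geq0.
\end{equation}
Write $p=\phi((1+q)\lambda).$ From (\ref{eq:sandwich}) and $\xi_s\geq\xi_{(s-1)^+}$ we get
$$(1+s)^{-q\lambda}e^{-ps}\leq\er\left(e^{-\lambda\xi_s}(1+C_s)^{-q\lambda}\right)\leq e^{-p(s-1)^+}.$$
Multiply by $p$ and integrate in $s.$ On the left, apply Jensen's inequality to the convex function $(1+s)^{-q\lambda}$ and the law $pe^{-ps}\dd s.$ This yields
$$\left(1+\frac1p\right)^{-q\lambda}\leq\frac{p}{\phi(\lambda)}\,\widehat\nu_\lambda(q)\leq1+p.$$
As $\lambda\to0+,$ the upper bound tends to $1$ because $p\to0.$ So does the lower bound: by concavity $p\geq\phi(\lambda)\geq\lambda\phi(1)$ for $\lambda\leq1,$ whence $\lambda\log(1+1/p)\to0.$
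\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Fix $x>0$ and put $z=\log(1+t/x).$ By (\ref{eq:lamperti}), $V_t$ has under $\p_x$ the law of
$$\frac{\log(x)}{\log(t)}+\frac{z}{\log(t)}\,\frac{Y(z)}{z}-1,$$
and $z/\log(t)\to1$ as $t\to\infty.$ So $V_t$ converges in law to $V$ under $\p_x$ if and only if
\begin{equation}\label{eq:Y}
\frac{Y(z)}{z}\xrightarrow[z\to\infty]{\text{Law}}1+V.
\end{equation}
This condition does not involve $x,$ so (ii) and (iii) are equivalent.

Assume (i). By (\ref{eq:transform}), $\widehat\nu_\lambda(q)\to(1+q)^{-\beta}.$ Therefore $\nu_\lambda$ converges weakly, as $\lambda\to0+,$ to the gamma law $\gamma_\beta$ with shape parameter $\beta,$ where $\gamma_0$ is the Dirac mass at $0.$ This law has no atom in $]0,\infty[,$ so (\ref{eq:tail}) gives
$$\lim_{z\to\infty}\er\left(e^{-yY(z)/z}\right)=\gamma_\beta]y,\infty[,\qquad y>0.$$
To obtain (\ref{eq:Y}) it remains to recognize the right-hand side as $\er(e^{-y(1+V)}),$ with $V$ as in the statement. For $\beta=0$ both are $0,$ and for $\beta=1$ both are $e^{-y}.$ For $\beta\in]0,1[$ we have $\sin(\beta\pi)/\pi=1/(\Gamma(\beta)\Gamma(1-\beta)),$ and Fubini's theorem gives, for $y\geq0,$
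\begin{align*}
\frac{\sin(\beta\pi)}{\pi}\int_0^\infty\frac{e^{-y(1+v)}}{v^\beta(1+v)}\,\dd v
&=\frac{\sin(\beta\pi)}{\pi}\int_y^\infty\!\!\int_0^\infty e^{-u(1+v)}v^{-\beta}\,\dd v\,\dd u\\
&=\frac1{\Gamma(\beta)}\int_y^\infty u^{\beta-1}e^{-u}\,\dd u=\gamma_\beta]y,\infty[.
\end{align*}
The case $y=0$ shows that (\ref{eq:density}) is a probability law. Thus (ii) holds, with the announced limit.

Conversely, assume (ii), so that (\ref{eq:Y}) holds for some $V.$ By (\ref{eq:tail}) with $z=y/\lambda,$ the tail $\nu_\lambda]y,\infty[$ has a limit as $\lambda\to0+,$ for every $y>0.$ By dominated convergence, so does
$$\widehat\nu_\lambda(q)=1-\int_0^\infty qe^{-qy}\,\nu_\lambda]y,\infty[\,\dd y,\qquad q>0.$$
It follows from (\ref{eq:transform}) that $\ell(c)=\lim_{\lambda\to0+}\phi(\lambda)/\phi(c\lambda)$ exists for every $c\geq1.$ The function $\ell$ is monotone and satisfies $\ell(cc')=\ell(c)\ell(c').$ Moreover $1/c\leq\ell(c)\leq1,$ because $\phi$ is concave and increasing. Hence $\ell(c)=c^{-\beta}$ for some $\beta\in[0,1],$ which is (i).
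\end{proof}

\section{Final comments}\label{sec:final}

Nothing in this section is needed for the proof. We keep $\alpha=1$ and write $L(z)=\inf\{s:\xi_s>z\}.$

The bounds (\ref{eq:sandwich}) also explain why the limit is the law of an overshoot. The lower bound gives $1+C_{L(z)+1}\geq e^z,$ so $\sigma(z)\leq L(z)+1.$ The upper bound, at $s=\sigma(z),$ then gives $Y(z)\geq z-\log(2+L(z)).$ By the law of large numbers, $L(z)=O(z)$ a.s. So for each $\delta\in]0,1[,$ almost surely for all large $z,$ we have $Y(z)>(1-\delta)z$ and therefore
$$\xi_{L((1-\delta)z)}\leq Y(z)\leq\xi_{L(z)+1}.$$
The increment $\xi_{L(z)+1}-\xi_{L(z)}$ has the law of $\xi_1,$ so it is negligible after division by $z.$ Now the Dynkin--Lamperti theorem \cite[Section 5.5]{kyprianou} states that, under (i) with $\beta\in]0,1[,$ the rescaled overshoot $(\xi_{L(z)}-z)/z$ converges in law, and that the limit has density $\pi^{-1}\sin(\beta\pi)v^{-\beta}(1+v)^{-1}$ on $]0,\infty[.$ Letting $\delta\to0,$ we find (\ref{eq:density}) again, independently of Lemma~\ref{lemma:key}.

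Finally, we trace the factor $2$ of Remark~\ref{rem:density}. The proof in \cite{CR} considers, under $\p_1,$ the passage of $X$ above $x^{-(c+1)},$ as $x\to0+.$ This corresponds to the passage of $\xi$ above $(c+1)\log(1/x),$ but the age of $\xi$ is evaluated there at the level $(c+2)\log(1/x).$ If $U$ denotes the limit of the rescaled age, the event $\{U>c/(c+2)\}$ obtained in that proof should thus be $\{U>c/(c+1)\}.$ The limit then becomes $U/(1-U)$ instead of $2U/(1-U).$ Since $U$ has the beta law with parameters $(1-\beta,\beta),$ this agrees with (\ref{eq:density}).

\end{document}
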